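\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\vs}{\boldsymbol{\sigma}}
\newcommand{\vpi}{\boldsymbol{\pi}}
\newcommand{\hp}{\hat{\mathbf{p}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\gc}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\le}{\leqslant}
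\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Collective binding]{On collective binding and the failure of mass
renormalization in the strongly coupled Pauli-Fierz model with spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, at strong coupling, no choice of the bare mass makes
non-relativistic quantum electrodynamics with spin stable uniformly in the
ultra-violet cutoff $\Lambda$, once the self-energies of the electrons are
subtracted. For every bare mass, neutral matter has states whose binding energy
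per electron is at least a constant times $\Lambda$. The reason is that free
electrons bind to each other through the radiation field and thereby lose most
of their self-energy. For the Pauli kinetic energy and strong coupling this
answers a question of Lieb and Loss. The results hold for smooth form factors of
algebraic decay. For suitable such form factors they hold at every non-zero
value of the charge.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{sec-intro}

\noindent
An electron coupled to the quantized radiation field owes part of its energy and
part of its mass to the photons around it. Both contributions are expected to
diverge with the ultra-violet (UV) cutoff $\Lambda$. The traditional remedy is
to subtract the first one, the self-energy, once for every electron, and to
compensate for the second one by letting the bare mass $m$ depend on $\Lambda$.
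What remains should describe ordinary matter. In particular, the binding energy
per particle should stay bounded.

To state this requirement in non-relativistic quantum electrodynamics we
consider the Pauli-Fierz operator for $N$ fermions with spin,
\begin{equation}\label{def-H}
H_N(V):=\frac1{2m}\sum_{i=1}^N
\big(\vs_i\cdot(-i\nabla_{x_i}+\V A_\Lambda(x_i))\big)^2+V+\Hf\,.
\end{equation}
The charge $\ee$ is included in the quantized vector potential $\V A_\Lambda$,
and $\Hf$ is the field energy. Let $E_N$ be the ground state energy for $V=0$,
so that $E_1$ is the self-energy. Let $E_N^{\rm C}$ be the ground state energy
with the Coulomb interaction of the $N$ electrons and $N$ static protons,
minimized over the positions of the protons. The largest binding energy per
electron in neutral matter is
\begin{equation}\label{def-b}
\bb(m,\Lambda):=\sup_{N\ge1}\,\big(E_1-E_N^{\rm C}/N\big)\,.
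\end{equation}

\begin{definition}\label{def-stable}
Matter is \emph{stable after renormalization}, iff there are bare masses
$m(\Lambda)>0$ such that $\bb(m(\Lambda),\Lambda)$ stays bounded, as
$\Lambda\to\infty$.
\end{definition}

\noindent
The term $N=1$ in \eqref{def-b} is the binding energy of hydrogen. Griesemer,
Lieb, and Loss \cite{GLL} showed that the radiation field never decreases it.
K\"onenberg and Matte \cite{KM} proved that it is strictly increased, for all
values of the charge and the cutoff. Stability of matter at a \emph{fixed}
cutoff is proved in \cite{BFG,FFG}, with constants that grow with $\Lambda$, and
cutoff dependent upper bounds on binding energies are given in \cite{LL02}. None
of these results tells whether a small bare mass can undo the growth.

Lieb and Loss \cite{LL00} observed that the problem arises already without
Coulomb forces. In a satisfactory theory one should have $E_N=NE_1$. They showed
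that this fails for bosons and left the case of fermions open. They added that,
should fermions bind, the effect might still disappear as mass renormalization
drives $m$ to zero.

For one \emph{spinless} electron the UV behavior has recently been clarified.
Following \cite{LL00,BH}, Futakuchi \cite{Fu1} proved that the self-energy grows
like $\Lambda^{12/7}$. In \cite{Fu2} he deduced that the effective mass is at
least a constant times $\Lambda$, for every bare mass, which rules out the
renormalization scheme proposed in \cite{HS}. These results rest on
diamagnetism, and the model with spin is explicitly left aside in \cite{Fu2}.
With spin the situation is indeed different, because the Pauli operator has zero
modes \cite{LY}. A magnetic field need not raise the kinetic energy at all, and
it is not even evident that $E_1$ diverges, as $m\downarrow0$ at fixed
$\Lambda$. Mass renormalization with spin has been studied in perturbation
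theory \cite{HaS,HI}. The only non-perturbative bounds on the self-energy that
we know from the literature are those announced in \cite{LL00} for a sharp
cutoff,
\begin{equation}\label{LL-bounds}
c\,\Lambda\le E_N/N\le C\,\Lambda\,\lambda^{1/2},\qquad \lambda:=\Lambda/2m\,.
\end{equation}

In the present article we show that, for large $\ee$, free electrons with spin
do bind, that a small bare mass makes this effect stronger, and that matter is
\emph{not} stable after renormalization. If the form factor decays like
$|k|^{-s}$, then, for all large $\lambda$ and a suitable $N$,
\begin{equation}\label{intro-main}
\max\{E_N,E_N^{\rm C}\}/N\le C\,\Lambda\,\lambda^{1/3},\qquad
E_1\ge c\,\ee^{4/(3s)}\,\Lambda\,\lambda^{1/3},
\end{equation}
where $c$ and $C$ do not depend on $\ee$. Only the strength of the coupling near
the cutoff matters. Hence the same conclusion holds at every charge, including
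the physical one, for form factors that are large there. The mechanism differs
from the known instability of matter in classical magnetic fields at large
charge \cite{LL86}, which is driven by the Coulomb attraction. Here the protons
only neutralize the system, and the energy gained per particle is much larger
than $\Lambda$.

The first bound in \eqref{intro-main} has a simple origin. In units where
$\Lambda=1$, a toroidal magnetic field with flux of order $N$ costs a field
energy $N^2/\ee^2$ and carries $N$ almost exact zero modes. We fill them all.
The vacuum fluctuations in the torus must then be suppressed, but this is done
once for all electrons, at the price $\ee\sqrt{\lambda N}$. At the best $N$ the
charge drops out of the energy per particle. Thus the zero modes let fermions
share a squeezed photon state in the way bosons do in \cite{LL00}.

Most of our work goes into the second bound. Since both bounds have the same
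exponent, it has to be proved \emph{without any logarithmic loss}. We use that
the operator $\vs\cdot(-i\nabla+\V A)$ decreases, on its approximate kernel,
when $\V A$ is moved in the direction of its own curl. This monotonicity yields
a bound on the kinetic momentum, which confines the electron to places where the
magnetic field is exceptionally small. In a typical field these places are
sparse, and a local version of the same argument shows that the electron cannot
concentrate on a sparse set. All other such places are paid for by field energy,
which limits their total volume. A last estimate shows that this volume is too
small to hold the electron.

The scope of the result should be stated clearly. We do not treat sharp cutoffs,
nor small charges with a form factor bounded by one. The number $N$ in
\eqref{intro-main} grows with $\lambda$. In particular, we do not decide whether
the effective mass of a single electron with spin can be renormalized.

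The article is organized as follows. Section~\ref{sec-results} contains the
definition of the model and the main results. In Section~\ref{sec-tech} we prove
the three estimates just described. They are combined in Section~\ref{sec-one}
to give the lower bound on $E_1$. The many-electron trial state is constructed
in Section~\ref{sec-many}. The appendix supplies a lemma on magnetic fields and
a lemma on sparse random sets.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Model and main results}\label{sec-results}

\subsection{Definition of the model}

\subsubsection{Bosonic Fock space}
We write $\jb k:=(1+|k|^2)^{1/2}$, $\hp:=-i\nabla$, and $\omega:=|\hp|$, and we
often denote a Fourier multiplier $F(\hp)$ simply by $F$. Let $P_\perp$ be the
projection onto divergence free fields. The one-photon space is
$\mathfrak h:=P_\perp L^2(\R^3,\C^3)$. On the bosonic Fock space $\mathscr F$
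over $\mathfrak h$ we have the usual operators $a(f)$, $a^\dagger(f)$, and
$\Hf:=d\Gamma(\omega)$. For real $f$, we set
$W(f):=a(P_\perp f)+a^\dagger(P_\perp f)$.

We use the Schr\"odinger representation $\mathscr F=L^2(\PP)$ throughout. In it
$W$ is a transversal white noise, i.e., a centered Gaussian field with
$\EE\,W(f)^2=\|P_\perp f\|^2$. For real $f\in\mathfrak h$, the operator $a(f)$
is the directional derivative $\partial_f$, and
\begin{equation}\label{standard}
\|\Hf^{1/2}\psi\|^2=\EE\,\|\omega^{1/2}\nabla_W\psi\|^2,\qquad
\|W(f)\psi\|\le2\|a(f)\psi\|+\|f\|\,\|\psi\|\,.
\end{equation}
A \emph{coupling function} $G$ determines the fields
\begin{equation}\label{def-A}
\V A:=G(\hp)\,(2\omega)^{-1/2}\,W\,,\qquad \V B:=\curl\V A\,.
\end{equation}
After a choice of polarization vectors this is the usual vector potential in the
Coulomb gauge. If $W$ is replaced by another field $Y$ in \eqref{def-A}, then we
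write $\V A[Y]$ and $\V B[Y]$.

\begin{hypothesis}\label{hyp-G}
The form factor $\hat\varphi\in C^\infty(\R^3,\R)$ is radial,
$\hat\varphi(0)=1$, and there are $s>7$ and $c,C_\gamma>0$ such that
$$
\hat\varphi(k)\ge c\,\jb k^{-s},\qquad
|\partial^\gamma\hat\varphi(k)|\le C_\gamma\jb k^{-s-|\gamma|},
$$
for all $k$ and all multi-indices $\gamma$. A number $\ee_0>0$ is fixed,
$\ee_0\le\ee\le\gc$, and
\begin{equation}\label{def-G}
G_{\ee,\gc}(k):=\frac{\ee+\gc\,|k|^2}{1+|k|^2}\;\hat\varphi(k)\,.
\end{equation}
The field $\V A_\Lambda$ is given by \eqref{def-A} with
$G=G_{\ee,\gc}(\,\cdot\,/\Lambda)$.\hfill$\Diamond$
\end{hypothesis}

\noindent
Thus $\ee$ is the charge, and $\gc$ measures the coupling near the cutoff. The
second parameter lets us treat the following two situations at once.

\begin{example}\label{ex-G}
(i) For $\gc=\ee$, we have $G_{\ee,\ee}=\ee\,\hat\varphi$. This is the standard
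model with fine-structure constant $\ee^2/4\pi$. A typical form factor is the
Pauli-Villars type cutoff $\hat\varphi(k)=(1+|k|^2)^{-4}$.

\smallskip\noindent
(ii) Let $\ee=\ee_0$ be any charge, for instance the physical one. For every
$\gc\ge\ee$, the function $G_{\ee,\gc}/\ee$ is again a normalized form factor of
the kind described in Hypothesis~\ref{hyp-G}. For large $\gc$, it takes values
larger than one, so that the corresponding charge distribution changes sign.
\hfill$\Diamond$
\end{example}

\noindent
From now on $c,C,C_1,\dots$ denote positive constants that depend only on
$\hat\varphi$ and $\ee_0$. The values of $c$ and $C$ may change from line to
line.

\subsubsection{Hamiltonians}
We regard \eqref{def-H} as a quadratic form in
$\big(\bigwedge^NL^2(\R^3,\C^2)\big)\otimes\mathscr F$, defined on the form
domain of $-\Delta+\Hf$. Then $E_N$ is the infimum of $H_N(0)$ over unit
vectors. Likewise, $E_N^{\rm C}$ is the infimum of $H_N(V_{\V R})$ over unit
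vectors and over distinct $R_1,\dots,R_N\in\R^3$, where
$$
V_{\V R}:=\frac{\ee^2}{4\pi}\Big(\sum_{i<j}\frac1{|x_i-x_j|}
-\sum_{i,j}\frac1{|x_i-R_j|}+\sum_{i<j}\frac1{|R_i-R_j|}\Big).
$$
For one electron we abbreviate
\begin{equation}\label{def-D}
\vpi:=\hp+\V A\,,\qquad D:=\vs\cdot\vpi\,,\qquad\text{so that}\qquad
D^2=\vpi^2+\vs\cdot\V B\,.
\end{equation}
Let $\mathscr D$ be the span of all products of a spinor in $C_0^\infty$ with a
polynomial in variables $W(f)$, where the $\hat f$ have compact supports in
$\R^3\setminus\{0\}$. This is a form core for $-\Delta+\Hf$.

\subsubsection{Scaling and localization}
Let $K>0$ and $\lambda=\Lambda/2m$. A dilatation by the factor $K\Lambda$, which
also rescales $\V R$, transforms $H_N(V_{\V R})$ into
\begin{equation}\label{scaling}
K\Lambda\,\Big(K\lambda\sum_{i=1}^ND_i^2+V_{\V R}+\Hf\Big)
\quad\text{with coupling function }G=G_{\ee,\gc}(K\,\cdot\,)\,.
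\end{equation}
We also recall an averaging argument from \cite{GLL}. Let $\Psi\in\mathscr D$,
let $u\in C_0^\infty(\R^3,\R)$ be normalized, and put $\Psi_y:=u(x-y)\Psi$.
Since $\int u\nabla u=0$,
\begin{equation}\label{averaging}
\int\|D\Psi_y\|^2dy=\|D\Psi\|^2+\|\nabla u\|^2\|\Psi\|^2 .
\end{equation}
Moreover, $\int\|\Psi_y\|^2dy=\|\Psi\|^2$, and the same holds for
$\Hf^{1/2}\Psi_y$.

\subsection{Main results}

\noindent
The point of the following theorem is that the constant in Part~(a) does not
depend on the coupling, and that $\gc_0$ depends neither on the cutoff nor on
the bare mass.

\begin{theorem}[{\bf Collective binding}]\label{thm-main}
Assume Hypothesis~\ref{hyp-G}. There are $c,C,\gc_0>0$, depending only on
$\hat\varphi$ and $\ee_0$, and for all $\ee,\gc$ there is some $\lambda_0\ge1$,
such that the following holds whenever $\lambda=\Lambda/2m\ge\lambda_0$.

\smallskip\noindent
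(a) For $N=\lceil\gc^2\lambda^{1/3}\rceil$, we have
$$\max\{E_N,E_N^{\rm C}\}\le C\,N\,\Lambda\,\lambda^{1/3}.$$
(b) If $\gc\ge\gc_0$, then
$$E_1\ge c\,\gc^{4/(3s)}\,\Lambda\,\lambda^{1/3}.$$
(c) If $\gc\ge\gc_0$ and $N$ is as in (a), then
$\max\{E_N,E_N^{\rm C}\}\le NE_1/2$.
\end{theorem}

\begin{proof}
Parts (a) and (b) are proved in Sections~\ref{sec-many} and~\ref{sec-one},
respectively. Part~(c) follows from them after increasing $\gc_0$.
\end{proof}

\noindent
Part~(a) holds at every coupling. It shows that, for our form factors, the
exponent $1/2$ in \eqref{LL-bounds} is not the correct one for many electrons.
By (a) and (b), the fraction of the self-energy that survives in the bound state
is at most $C\gc^{-4/(3s)}$.

\begin{corollary}[{\bf Failure of mass renormalization}]\label{cor-main}
Assume Hypothesis~\ref{hyp-G} and $\gc\ge\gc_0$. Then there is some $c'>0$,
independent of $m$ and $\Lambda$, such that
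\begin{equation}\label{b-bound}
\bb(m,\Lambda)\ge c'\,\Lambda\,(1+\Lambda/m)^{1/3},\qquad m,\Lambda>0\,.
\end{equation}
In particular, matter is not stable after renormalization. This applies to
Example~\ref{ex-G}(i) with any sufficiently large charge, and to
Example~\ref{ex-G}(ii) with any charge and sufficiently large $\gc$.
\end{corollary}

\begin{proof}
For $\lambda\ge\lambda_0$, Theorem~\ref{thm-main}(c) gives $\bb\ge E_1/2$, and
we apply Part~(b). For $\lambda<\lambda_0$, we use the term $N=1$ in
\eqref{def-b}. We place the proton at $y$ in the state $\Psi_y$, integrate over
$y$ by means of \eqref{averaging}, and optimize over $u$. This gives
$E_1-E_1^{\rm C}\ge\frac m2(\ee^2/4\pi)^2$, and here $m>\Lambda/2\lambda_0$.
\end{proof}

\noindent
Subtracting another constant $\mu(\Lambda)$ per electron does not help. The
renormalized energy $E_1-\mu(\Lambda)$ of a single electron has to stay bounded,
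and then \eqref{b-bound} is changed by a bounded amount only.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main technical estimates}\label{sec-tech}

\noindent
All coupling functions occurring below are smooth, radial, positive, and
$O(\jb k^{-s})$, and they satisfy
\begin{equation}\label{symbol}
|\partial^\gamma G(k)|\le C_\gamma\,|k|^{-|\gamma|}\,G(k)\,.
\end{equation}
For $G=G_{\ee,\gc}(K\,\cdot\,)$, this holds uniformly in $\ee$, $\gc$, and $K$.
We write $G(\kappa)$ for the value of $G$ at $|k|=\kappa$. We fix some
$\chi\in C_0^\infty(\R^3,[0,1])$ with $\chi(x)=1$, for $|x|\le1$, and
$\chi(x)=0$, for $|x|\ge2$.

\subsection{Helical wave packets and commutators}\label{ssec-frame}

Pick a real radial $\zeta\in C_0^\infty(\{\frac12<|k|<2\})$ with
$\sum_{\kappa\in2^\Z}\zeta(k/\kappa)^2=1$, for $k\ne0$, and let
$P_\pm:=\frac12(P_\perp\pm\omega^{-1}\curl)$ be the helicity projections. Let
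$j=(\kappa,y,l,h)$ run through all $\kappa\in2^\Z$, $y\in\kappa^{-1}\Z^3$,
$l\in\{1,2,3\}$, and $h=\pm1$. We write $\kappa_j$, $y_j$, $h_j$ for its
entries, denote the coordinate vectors by $\V e_l$, and set
$$
f_j:=c_0\,\kappa^{-2}\,\omega^{1/2}\zeta(\hp/\kappa)\,P_h(\delta_y\V e_l)\,,
\qquad \nu_j:=\kappa/c_0^2\,.
$$
The $f_j$ are real and have a common norm, and we choose $c_0$ so that
$\|f_j\|=1$. By Parseval's identity for Fourier series on
$[-\pi\kappa,\pi\kappa]^3$,
\begin{equation}\label{frame}
\sum_{y,l}\nu_j\,|f_j\rangle\langle f_j|=\omega\,\zeta(\hp/\kappa)^2P_h\,,
\end{equation}
for fixed $\kappa$ and $h$. With $a_j:=a(f_j)$, $q_j:=W(f_j)$, and
$\V u_j:=G\,(2\omega)^{-1/2}f_j$ it follows that
\begin{equation}\label{expansion}
\Hf=\sum_j\nu_j\,a_j^\dagger a_j\,,\qquad
\V A=\sum_j\nu_j\,q_j\,\omega^{-1}\V u_j\,,\qquad
\V B=\sum_jh_j\nu_j\,q_j\,\V u_j\,.
\end{equation}
By \eqref{symbol} and integration by parts in momentum space, for every
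$\mu\ge0$,
\begin{equation}\label{packet}
|\V u_j(x)|+\nu_j|\omega^{-1}\V u_j(x)|
\le C_\mu\,\kappa_j\,G(\kappa_j)\,\jb{\kappa_j(x-y_j)}^{-\mu}.
\end{equation}
Moreover, $\|q_j\psi\|\le2\nu_j^{-1/2}\|\Hf^{1/2}\psi\|+\|\psi\|$. Hence the
series for $\V A(x)$ and $\V B(x)$ converge absolutely on the form domain of
$\Hf$.

We want to translate or dilate the coordinates $q_j$. The generators of these
operations create photons out of the vacuum everywhere in space, so their sums
are not controlled by $\Hf$. We therefore remove their vacuum matrix elements.
Let $\Pi_j$ be the projection onto $\ker a_j$, let $\iota\in\{1,2\}$, and put
$$
\sfs_j:=\tfrac i2\big((1-\Pi_j)\,a_j^\iota-(a_j^\dagger)^\iota(1-\Pi_j)\big)\,,
\qquad
\sfr_j:=\tfrac i2\big(\Pi_j\,a_j^\iota-(a_j^\dagger)^\iota\,\Pi_j\big)\,.
$$
These operators act on the oscillator belonging to $f_j$ only. The operators
$\sfr_j$ and $[q_j,\sfr_j]$ are bounded by a universal constant, and both
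$\sfs_j$ and $[a_j,\sfs_j]$ vanish on $\ker a_j$. In the occupation number basis
one finds
\begin{equation}\label{one-mode}
\begin{gathered}
i[q_j,\sfs_j+\sfr_j]=q_j^{\iota-1},\\
|\sps\phi{\sfs_j\psi}|\le C\|a_j\phi\|\,\|a_j\psi\|\,,\qquad
\|[a_j,\sfs_j]\psi\|\le C\|a_j\psi\|\,.
\end{gathered}
\end{equation}

Let $(c_j)$ be a real summable family involving only finitely many scales
$\kappa_j$, and set $S:=\sum_jc_j\sfs_j$. Let $\mathscr C\subset\mathscr F$
consist of all vectors that lie in the domain of every power of the number
operator and whose photon momenta lie in some compact subset of
$\R^3\setminus\{0\}$. The operator $S$ is bounded relative to the number
operator and changes the photon number by $\pm\iota$. By the commutator theorems
\cite{Fr}, it is essentially self-adjoint on $\mathscr C$, and $U_t:=e^{itS}$
leaves $\mathscr C$ invariant. The computations below take place on
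$\mathscr C$.

\begin{lemma}\label{le-flow}
Suppose $|c_j|\le b\,\nu_j$ and $|t\,c_j|\le1$, for all $j$. Then, for
$\psi\in\mathscr C$,
$$
\|\Hf^{1/2}U_t\psi\|\le C\|\Hf^{1/2}\psi\|\,,\qquad
\|U_t\psi-\psi\|^2\le C\,b\,|t|\,\|\Hf^{1/2}\psi\|^2.
$$
\end{lemma}

\begin{proof}
Put $\psi_t:=U_t\psi$. Since $[a(f),\sfs_j]=\sps f{f_j}[a_j,\sfs_j]$,
$$
\frac d{dt}\|\Hf^{1/2}\psi_t\|^2
=2\Re\sum_jc_j\sps{a(\omega f_j)\psi_t}{i[a_j,\sfs_j]\psi_t}\,.
$$
By \eqref{frame},
$\sum_j\nu_j^{-1}|\omega f_j\rangle\langle\omega f_j|\le C\omega$. Hence
\eqref{one-mode}, \eqref{expansion}, and the Cauchy-Schwarz inequality bound the
right hand side in absolute value by $C\sup_j|c_j|\,\|\Hf^{1/2}\psi_t\|^2$.
Gronwall's lemma gives the first claim. The second one follows from
$\|\psi_t-\psi\|^2=-2\Re\int_0^t\sps\psi{iS\psi_u}du$ and
$|\sps\psi{S\psi_u}|\le Cb\,\|\Hf^{1/2}\psi\|\,\|\Hf^{1/2}\psi_u\|$.
\end{proof}

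\noindent
Next we compute commutators with $D$. We have
\begin{equation}\label{comm-A}
i[\V A(x),S]=\sum_jc_j\,\V u_j(x)\,\big(q_j^{\iota-1}-i[q_j,\sfr_j]\big)\,.
\end{equation}
The terms containing $\sfr_j$ are not small. Near the electron, however, they
can be cancelled by the commutator of $D$ with a bounded operator.

\begin{lemma}\label{le-comm}
Let $0<\theta\le1$, let $\V a$ be a continuous classical vector potential, and
put $D_\theta:=\vs\cdot(\hp+\V a+\theta^{1/2}\V A)$. For smooth
$\chi_j:\R^3\to[0,1]$, set $S':=\sum_jc_j\,\chi_j(x)\,\sfr_j$. Then
$\|S'\|\le C\sup_x\sum_j|c_j|\chi_j(x)$ and
$$
\Big\|i[D_\theta,S+S']-\theta^{1/2}\sum_jc_j\,q_j^{\iota-1}\vs\cdot\V u_j\Big\|
\le C\sup_x\sum_j|c_j|\big(|\nabla\chi_j|+(1-\chi_j)|\V u_j|\big)(x)\,.
$$
\end{lemma}

\begin{proof}
By \eqref{comm-A} the operator inside the norm equals
\[
\sum_jc_j\big((\vs\cdot\nabla\chi_j)\,\sfr_j
-\theta^{1/2}(1-\chi_j)\,(\vs\cdot\V u_j)\,i[q_j,\sfr_j]\big)\,.\qedhere
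\]
\end{proof}

\noindent
We shall use these lemmas together with the identity
\begin{equation}\label{virial}
\sps{D_\theta\Psi}{U_t\Psi}-\sps\Psi{U_tD_\theta\Psi}
=\int_0^t\sps{U_{u-t}\Psi}{i[D_\theta,S]\,U_u\Psi}\,du\,,
\end{equation}
whose left hand side is at most $2\|D_\theta\Psi\|\,\|\Psi\|$ in absolute value.

\subsection{Three estimates on approximate zero modes}\label{ssec-three}

In this subsection and in Section~\ref{sec-one} we measure momenta in units of
the scale at which the coupling function has dropped to order one. That is, we
assume $\gc\ge1$ and take
$$
K:=\gc^{1/s},\qquad G:=G_{\ee,\gc}(K\,\cdot\,)\,.
$$
Then $G\le C\gc$ and
\begin{equation}\label{G-bounds}
c\,\jb k^{-s}\le G(k)\le C\,|k|^{-s},\quad k\ne0\,;\qquad
G(k)\ge c\,|k|^{-s},\quad|k|\ge1/K\,.
\end{equation}
We study states of the following kind, with the aim of excluding them when
$\tau$ is small and $K$ is large.

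\begin{hypothesis}\label{hyp-Psi}
We have $0<\tau\le1$ and $n\ge2$, and $L\in(n^2/2,n^2]$ is a power of $2$. The
vector $\Psi\in\mathscr D$ is normalized, it vanishes for $x\notin[0,L)^3$, and
$$
\|\Hf^{1/2}\Psi\|^2\le n\,,\qquad\|D\Psi\|\le\ve:=\tau/n\,.
$$
Moreover, $n$ is larger than a threshold which may depend on $K$ and $\tau$, but
not on $\Psi$.\hfill$\Diamond$
\end{hypothesis}

\noindent
We view $\Psi$ as a spinor field depending on $W$. Its current
$\V j:=\Psi^*\vs\Psi$ satisfies $|\V j|=|\Psi|^2$. For
$z\in\Gamma:=\{0,\dots,L-1\}^3$, we introduce the random weights
$$
w(z):=\int_{z+[0,1)^3}|\Psi(W,x)|^2dx\,,\qquad\text{so that}\qquad
\EE\sum_{z\in\Gamma}w(z)=1\,.
$$
Since $\vs\cdot\nabla\phi=i[D,\phi]$, every real, possibly random,
$C^1$-function $\phi$ satisfies
\begin{equation}\label{gradient}
\Big|\EE\int\V j\cdot\nabla\phi\,\Big|\le2\ve\sup|\phi|\,.
\end{equation}

\begin{proposition}\label{prop-kin}
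Under Hypothesis~\ref{hyp-Psi} there is a vector $\Phi$ with $\|\Phi\|\le1$,
$$\|\Phi-\Psi\|^2\le C\tau\,,\qquad\text{and}\qquad\|\vpi\Phi\|\le C\,.$$
\end{proposition}

\begin{proof}
We choose a finite set $J$ of indices with $\kappa_j\le n^{1/2}$ such that
\begin{equation}\label{choice-J}
\sum_{j\notin J}\nu_j(1+\nu_j^{-1/2})\,|\V u_j(x)|\le1/n\,,\qquad x\in[0,L]^3.
\end{equation}
This is possible by \eqref{packet}, since the scales $\kappa_j>n^{1/2}$
contribute $O(n^{1-s/2})$. We take $\iota=2$ and $c_j:=h_j\nu_j\one_J(j)$, and
we set
$$
\Psi_t:=U_t\Psi\,,\qquad\Phi:=\frac1\ve\int_0^\ve\Psi_t\,dt\,.
$$
For $|t|\le\ve$, Lemma~\ref{le-flow} gives $\|\Hf^{1/2}\Psi_t\|^2\le Cn$ and
$\|\Psi_t-\Psi\|^2\le C\tau$. It remains to bound $\vpi\Phi$.

Let $C_K$ denote constants that may depend on $K$. By \eqref{packet} and
\eqref{comm-A}, both $\|\V B\psi\|$ and $\|[\V A,S]\psi\|$ are at most
$C_K\|(\Hf+1)^{1/2}\psi\|$. In view of \eqref{def-D} this implies, for
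$|t|\le\ve$,
\begin{equation}\label{apriori}
\|\vpi\Psi\|^2\le C_Kn^{1/2},\qquad
\|\vpi\Psi_t-U_t\vpi\Psi\|+\|D\Psi_t\|\le C_Kn^{-1/2}.
\end{equation}

We apply Lemma~\ref{le-comm} with $\theta=1$, $\V a=0$, and
$\chi_j:=\chi(\kappa_j^{5/4}(x-y_j))$, if $\kappa_j\le1$, and $\chi_j:=0$
otherwise. We sum over the indices of a fixed scale $\kappa\le1$, using
\eqref{packet} with $\mu=4s+3$ and $G(\kappa)\le C\kappa^{-s}$. This gives
$$
\sum\chi_j\le C\kappa^{-3/4},\qquad\sum|\nabla\chi_j|\le C\kappa^{1/2},\qquad
\sum(1-\chi_j)|\V u_j|\le C\kappa\,.
$$
For a fixed scale $\kappa>1$, we have $\sum|\V u_j|\le C\kappa^{1-s}$. As
$|c_j|\le C\kappa_j$, both bounds in Lemma~\ref{le-comm} are at most $C$,
uniformly in $K$. By \eqref{apriori}, the commutator $[D,S']$ has matrix
elements $O(C_Kn^{-1/2})$ between the vectors $\Psi_t$. By \eqref{expansion} and
\eqref{choice-J}, we may replace $\sum_jc_jq_j\V u_j$ by $\V B$ with an error of
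the same size. Writing $\vs\cdot\V B=D^2-\vpi^2$ and using \eqref{apriori} once
more, we obtain
$$
\big|\sps{\Psi_{t'}}{i[D,S]\Psi_t}+F(t-t')\big|\le C\,,\qquad
F(t):=\sps{\vpi\Psi}{U_t\vpi\Psi}\,,
$$
for $|t|,|t'|\le\ve$ and large $n$.

By the spectral theorem, the left hand side of \eqref{virial} equals
$\int e^{itv}d\varsigma(v)$, where $\varsigma$ is a complex measure of total
variation at most $2\ve$. Hence
$$
\Big|F(t)+F(-t)+2i\int\frac{\sin(tv)}t\,d\varsigma(v)\Big|\le C\,,
\qquad0<t\le\ve\,.
$$
The integral $\int_0^\ve(1-t/\ve)\,t^{-1}\sin(tv)\,dt$ is an average of values
of the sine integral, so its modulus is at most $2$. Therefore,
$$
\Big\|\frac1\ve\int_0^\ve U_t\vpi\Psi\,dt\Big\|^2
=\frac1\ve\int_0^\ve\Big(1-\frac t\ve\Big)\big(F(t)+F(-t)\big)\,dt\le8+C\,.
$$
Together with \eqref{apriori} this proves $\|\vpi\Phi\|\le C$.
\end{proof}

\noindent
In the next two propositions we move the field in a direction that depends on
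the field itself. We read this direction off a noisy copy of $W$. After
conditioning on the copy the direction is constant, and there is still some
Gaussian randomness left to work with. Both propositions are relatives of
Wegner's estimate \cite{We}. The use of the current in such estimates for random
magnetic fields is due to Erd\H os and Hasler \cite{EH}.

\begin{proposition}\label{prop-vol}
Under Hypothesis~\ref{hyp-Psi} we have, for $1\le V\le n^2$,
$$
\EE\max_{X\subset\Gamma,\,|X|\le V}\,\sum_{z\in X}w(z)
\le\frac1{10}+C\tau^{1/2}+C\tau\,(V/n)^{1/2}.
$$
\end{proposition}

\begin{proof}
Let $\V j_\Phi$ be the current of the vector in Proposition~\ref{prop-kin}. Then
$$
\EE\|\V j-\V j_\Phi\|_{L^1}\le2\|\Psi-\Phi\|\,,\qquad
\EE\|\nabla\V j_\Phi\|_{L^1}\le C\|\vpi\Phi\|\le C\,.
$$
Hence there is a real, even Schwartz function $\vartheta$, depending only on
$\hat\varphi$ and $\ee_0$, such that $\hat\vartheta$ has compact support and
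$\EE\|\vartheta*\V j-\V j\|_{L^1}\le\frac1{30}+C\tau^{1/2}$. Let $\wt X(W)$ be
the union of the unit cells belonging to a maximizing set $X$, and put
$\V v(W):=\vartheta*(\one_{\wt X}\,\V j/|\V j|)$, with $0/0:=0$. Then
$\|\V v\|_{L^\infty}\le C$, $\|\V v\|_{L^1}\le CV$, and
$$
\EE\sum_{z\in X}w(z)\le\EE\int\V j(W)\cdot\V v(W)+\frac1{30}+C\tau^{1/2}.
$$

Let $t:=\delta/n$ and $\Theta:=1-e^{-2t\omega}$, and write
$W=e^{-t\omega}W'+\Theta^{1/2}\xi$ with independent transversal white noises
$W'$ and $\xi$. By Mehler's formula,
$$
\EE\|\Psi(W)-\Psi(W')\|_{L^2}^2=2\sps\Psi{(1-e^{-t\Hf})\Psi}\le2\delta\,.
$$
We fix the constant $\delta>0$ so small that
$$
\EE\int\V j(W)\cdot\V v(W)=\EE\int\V j(W')\cdot\V v(W')
\le\EE\int\V j(W)\cdot\V v(W')+\frac1{30}\,.
$$
From now on $\V v=\V v(W')$ and $\V j=\V j(W)$. We have
$\V v=P_\perp\V v+\nabla\phi$ with
$|\phi|\le C\,|\cdot|^{-2}*|\V v|\le CV^{1/3}$. By \eqref{gradient} the gradient
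contributes at most $Cn^{-1/3}\le\frac1{30}$.

Set $f:=(2\omega)^{1/2}G^{-1}P_\perp\V v$, so that
$\partial_f\V A=P_\perp\V v$ and
$$
\partial_f\sps\Psi{D\Psi}_{L^2}
=\int\V j\cdot P_\perp\V v+2\Re\sps{\partial_f\Psi}{D\Psi}_{L^2}\,.
$$
At fixed $W'$, the operator $\partial_f$ is the derivative with respect to $\xi$
in the constant direction $f':=\Theta^{-1/2}f$. Gaussian integration by parts in
$\xi$ and \eqref{standard} give
$$
\Big|\EE\int\V j\cdot P_\perp\V v\Big|
\le\ve\big(2\|\partial_f\Psi\|+\|\xi(f')\Psi\|\big)
\le\ve\big(4n^{1/2}\sup\|\omega^{-1/2}f\|+\sup\|f'\|\big)\,.
$$
On the support of $\hat\vartheta$ we have $G\ge c$ and, for large $n$,
$\Theta\ge t\omega$. Since $\|\V v\|_{L^2}^2\le CV$, the right hand side is at
most $C\ve\,(nV)^{1/2}$.
\end{proof}

\noindent
Our third estimate says that $\Psi$ cannot concentrate on a sparse set, however
many points this set has. It needs some notation. We fix an even integer
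$r\ge s$ and measure the size of a magnetic field near $z$ by the seminorm
$$
M_z[Y]:=\sup_x\,\jb{x-z}^{-r-2}\big(|\V B[Y](x)|+|\nabla\V B[Y](x)|\big)\,.
$$
Let $\eta_1,\eta_2$ be independent copies of $W$, and put
\begin{equation}\label{def-Y}
\Sigma_1:=\jb\hp^{-2s}G^{-2}\le C\,,\qquad
Y_1:=W+\Sigma_1^{1/2}\eta_1\,,\qquad Y_2:=Y_1+\omega^{-1/2}\eta_2\,.
\end{equation}
The stationary field $\V B[\Sigma_1^{1/2}\eta_1]$ belongs to the coupling
function $\jb k^{-s}$, and its derivatives up to order three have finite
variance. By Sobolev's inequality,
\begin{equation}\label{noise}
\EE\,M_z[\Sigma_1^{1/2}\eta_1]^2\le C\,.
\end{equation}
If $\Sigma$ is any positive radial multiplier, $\eta$ is an independent copy of
$W$, and $Y=W+\Sigma^{1/2}\eta$, then
\begin{equation}\label{regression}
W=(1+\Sigma)^{-1}Y+\Sigma^{1/2}(1+\Sigma)^{-1/2}\xi\,,
\end{equation}
where $\xi:=(1+\Sigma)^{-1/2}(\Sigma^{1/2}W-\eta)$ is a transversal white noise
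independent of $Y$. Finally, let $\mathcal Q_d$ be the partition of $\Gamma$
into dyadic cubes of side $d\in\{1,2,4,\dots,L\}$, and set
$$
\overline w_R(z):=\EE\big[\,w(z)\,\one_{\{M_z[W]\le R\}}\,\big|\,Y_1,Y_2\big]\,.
$$

\begin{proposition}\label{prop-sparse}
There is some $p\ge1$, depending only on $\hat\varphi$ and $\ee_0$, such that
under Hypothesis~\ref{hyp-Psi}
$$
\EE\sum_{Q\in\mathcal Q_d}\max_{z\in Q}\overline w_R(z)\le C/R\,,
\qquad\text{if }R\ge2\text{ and }R^p\le\min\{d,n\}\,.
$$
\end{proposition}

\begin{proof}
The number $\theta\in(0,R^{-2}]$ is chosen in Step~3. We write
$\eta_1=\theta^{1/2}\eta+(1-\theta)^{1/2}\eta'$ with independent white noises
$\eta,\eta'$, and we put $Y:=W+(\theta\Sigma_1)^{1/2}\eta$. Let $\mathcal G$ be
the $\sigma$-algebra generated by $Y$, $\eta'$, and $\eta_2$. Then $Y_1$ and
$Y_2$ are $\mathcal G$-measurable, and the noise $\xi$ in \eqref{regression},
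with $\Sigma=\theta\Sigma_1$, is independent of $\mathcal G$.

\smallskip\noindent
\emph{Step 1: Reduction to a current.}
Let $z_Q$ be the first maximizer of $\overline w_R$ in $Q\in\mathcal Q_d$, in
lexicographic order. Call $Q$ \emph{good}, iff $M_{z_Q}[Y]\le2R$. By
\eqref{noise} and the independence of $\eta$ and $W$,
$$
\EE\sum_{Q\text{ not good}}w(z_Q)\,\one_{\{M_{z_Q}[W]\le R\}}
\le\EE\sum_zw(z)\,\one_{\{M_z[Y-W]>R\}}\le C/R^2.
$$
Put $\chi_Q:=\chi((x-z_Q)/R)$. The supports of these functions have bounded
overlap, as $d\ge R$. By the Sobolev and diamagnetic inequalities and
\eqref{def-D},
$$
c\,w(z_Q)\le\|\vpi\chi_Q\Psi\|_{L^2}^2
=\|D\chi_Q\Psi\|_{L^2}^2-\int\chi_Q^2\;\V j\cdot\V B\,.
$$
We sum over the good cubes and take expectations. The first term on the right
contributes at most $C(\ve^2+R^{-2})$. In the second one we replace $\V B$ by
$\V B[Y]$, at the cost $C\theta^{1/2}$. Thus
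\begin{equation}\label{step1}
\EE\sum_{Q}\overline w_R(z_Q)\le\frac CR+C\,\Big|\EE\int\V j\cdot\V v\Big|\,,
\qquad\V v:=\sum_{Q\text{ good}}\chi_Q^2\,\V B[Y]\,.
\end{equation}
The field $\V v$ is $\mathcal G$-measurable. Each of its summands has $C^1$-norm
at most $CR_1$, where $R_1:=R^{r+3}$. We shall have $p\ge r+3$, so that
$d\ge R_1$.

\smallskip\noindent
\emph{Step 2: Expansion of $\V v$.}
Let $I$ be the set of scales $R_1^{-1}\le\kappa\le R_1^2$, and put
$\V v':=\sum_{\kappa\in I}\zeta(\hp/\kappa)^2\V v$. A scale $\kappa>R_1^2$
contributes at most $CR_1/\kappa$ to $|\V v-\V v'|$. The scales below $I$ add up
to the convolution with a Schwartz kernel of width about $R_1$, which is at most
$$
C\,R_1^{-3}\,R_1R^3\sum_Q\jb{(x-z_Q)/R_1}^{-4}\le C/R\,.
$$
Hence $|\V v-\V v'|\le C/R$. Furthermore, $\V v'=P_\perp\V v'+\nabla\phi$ with
$|\phi|\le\sum_{\kappa\in I}CR_1/\kappa\le CR_1^2$.

By \eqref{regression} we have $\V A=\V a+\theta^{1/2}\V A'$, where $\V a$ is
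continuous and $\mathcal G$-measurable, and $\V A'$ is the field \eqref{def-A}
built from $\xi$ and the coupling function
$G':=\jb k^{-s}(1+\theta\Sigma_1)^{-1/2}$. Uniformly in $\theta$ and $K$, this
function satisfies \eqref{symbol} and $c\jb k^{-s}\le G'\le\jb k^{-s}$. For the
rest of the proof the objects of Subsection~\ref{ssec-frame} refer to $\xi$ and
$G'$. By \eqref{frame},
$$
P_\perp\V v'=\sum_jc_j\V u_j\,,\qquad
c_j:=2\nu_j\sps{(G')^{-2}\V u_j}{\V v}\,\one_I(\kappa_j)\,.
$$
The bound \eqref{packet} also holds for $(G')^{-2}\V u_j$, with $1/G'$ in place
of $G'$. Since all scales in $I$ lie between fixed powers of $R$, there is an
exponent $p_0$ such that, for $\kappa_j\in I$,
$$
|\V u_j(x)|\le R^{p_0}\jb{x-y_j}^{-4},\qquad
|c_j|\le R^{p_0}\sum_Q\jb{y_j-z_Q}^{-4},
$$
and such that every unit cube contains $y_j$ for at most $R^{p_0}$ of these
indices. Now we use that there is only one point $z_Q$ in each cube of side $d$.
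It follows that there is some $b=R^{p_1}\ge R_1^2$, with $p_1$ depending only on
$\hat\varphi$ and $\ee_0$, such that, for all $x$,
\begin{equation}\label{b-bounds}
\begin{gathered}
(1+\nu_j^{-1})\,|c_j|\le b\,,\qquad\sum_j|c_j|\,|\V u_j(x)|\le b\,,\\
\sum_{|x-y_j|\le2d}|c_j|\le b\,,\qquad
\sum_{|x-y_j|\ge d}|c_j|\,|\V u_j(x)|\le b/d\,.
\end{gathered}
\end{equation}

\smallskip\noindent
\emph{Step 3: The commutator estimate.}
We choose
$$
\theta:=b^{-16},\qquad t:=b^{12}/n\,,\qquad p:=13p_1\,,
$$
so that $d,n\ge b^{13}$ and $tb\le1$. We condition on $\mathcal G$. Then $\Psi$
is a polynomial in $\xi$, the $c_j$ are constants, and $D$ has the form
$D_\theta$. We apply Lemmas~\ref{le-flow} and~\ref{le-comm} with $\iota=1$ and
$\chi_j:=\chi((x-y_j)/d)$, and average over the condition afterwards. All norms
and scalar products below include this average.

By \eqref{regression} and $\Sigma_1\le C$, the field energy of $\Psi$ with
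respect to $\xi$ is at most $C\theta n$. Hence
$$
\|U_u\Psi-\Psi\|\le C(b\,t\,\theta\,n)^{1/2}=Cb^{-3/2},\qquad|u|\le t\,.
$$
By \eqref{comm-A} and \eqref{b-bounds}, $\|[D,S]\|\le C\theta^{1/2}b$. So
\eqref{virial} yields
$$
|\sps\Psi{i[D,S]\Psi}|\le2\ve/t+C\theta^{1/2}b^{-1/2}.
$$
Moreover, $|\sps\Psi{i[D,S']\Psi}|\le2\ve\|S'\|\le Cb\,\ve$, and the error in
Lemma~\ref{le-comm} is at most $Cb/d$. Dividing by $\theta^{1/2}=b^{-8}$ we
arrive at
$$
\Big|\EE\int\V j\cdot P_\perp\V v'\Big|
\le2b^{-4}+Cb^{-1/2}+Cb^9(\ve+1/d)\le C/R\,.
$$
By Step~2 and \eqref{gradient}, the same bound holds with $\V v$ in place of
$P_\perp\V v'$. We conclude by \eqref{step1}.
\end{proof}

\noindent
Since $\overline w_R$ increases with $R$, we may apply the proposition with
$R$ replaced by $\min\{d,n\}^{1/p}$ and sum over $d\ge\ell$. For $R\ge2$ and
$R^p\le\min\{\ell,n\}$, this gives
\begin{equation}\label{sparse-sum}
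\EE\sum_{d\ge\ell}\,\sum_{Q\in\mathcal Q_d}\max_{z\in Q}\overline w_R(z)
\le C\,\ell^{-1/p}+C\,n^{-1/p}\ln n\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The one-electron case}\label{sec-one}

\noindent
In this section we prove Theorem~\ref{thm-main}(b). We keep the notation of
Subsection~\ref{ssec-three} and assume Hypothesis~\ref{hyp-Psi} in the three
lemmas below. Let $\QQ$ be the probability measure
$|\Psi(W,x)|^2\,d\PP\,dx$ for the variables $(W,\eta_1,\eta_2,x)$, and let
$\hat z\in\Gamma$ label the unit cell containing $x$. Under $\QQ$, the noises
$\eta_1,\eta_2$ keep their law and are independent of $(W,x)$.

The seminorm $M_z$ is typically large when $K$ is large, because the soft modes
are strongly coupled. We therefore introduce a second one that ignores
polynomials,
$$
\wt M_z[Y]^2:=\sum_{r\le|\gamma|\le r+3}\int\jb{x-z}^{-4}\,
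\big|\partial^\gamma(1-\Delta)^{-r/2}\V B[Y](x)\big|^2dx\,.
$$
The field $Y_2$ has covariance $1+\Sigma_2$, where
$\Sigma_2:=\Sigma_1+\omega^{-1}$. By \eqref{G-bounds} and $r\ge s>7$, the
function $|k|^{2r+1}\jb k^{6-2r}G^2(1+\Sigma_2)$ is bounded and integrable,
uniformly in $K$. For $X\subset\Gamma$, the sum $\sum_{z\in X}\wt M_z[Y_2]^2$ is
thus a non-negative quadratic form in a white noise, with norm at most $C$ and
trace at most $C|X|$. Consequently,
\begin{equation}\label{exp-moment}
\EE\exp\Big(c\sum_{z\in X}\wt M_z[Y_2]^2\Big)\le e^{|X|},\qquad
\text{and likewise}\qquad\EE\,\wt M_z[Y_2-W]^2\le C\,.
\end{equation}
The first lemma says that the soft modes nearly cancel at the position of the
electron.

\begin{lemma}\label{le-small}
There is a constant $C_1\ge2$ such that the event
$$
\mathcal A:=\big\{M_{\hat z}[W]+|\V B[Y_1](\hat z)|
\le C_1(1+\wt M_{\hat z}[Y_2])\big\}
$$
satisfies $\QQ(\mathcal A^c)\le\frac2{10}+C\tau$.
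\end{lemma}

\begin{proof}
By Sobolev's inequality, the derivatives of order $r$ and $r+1$ of
$(1-\Delta)^{-r/2}\V B$ are bounded by $C\wt M_z[W]\jb{x-z}^2$. We subtract the
Taylor polynomial of degree $r-1$ at $z$ and apply the differential operator
$(1-\Delta)^{r/2}$. This yields a polynomial $\V P_z$ of degree less than $r$
with
\begin{equation}\label{Taylor}
|(\V B-\V P_z)(x)|+|\nabla(\V B-\V P_z)(x)|\le C\,\wt M_z[W]\,\jb{x-z}^{r+2}.
\end{equation}
Let $\sum_{y\in\Z^3}\vartheta_y^2=1$ be a periodic smooth partition of unity,
with $\vartheta_y$ supported in the open unit ball around $y$. The vector $\Phi$
of Proposition~\ref{prop-kin} satisfies $\sum_y\|\vpi\vartheta_y\Phi\|^2\le C$,
by the IMS formula. For $T\ge1$, let $\mathcal Y(W)$ be the set of all $y$ with
$\|\vpi\vartheta_y\Phi\|_{L^2}^2<T\|\vartheta_y\Phi\|_{L^2}^2$. Then
$$
\QQ\big(\mathrm{dist}(x,\mathcal Y)\ge1\big)
\le2\|\Psi-\Phi\|^2+2\,\EE\sum_{y\notin\mathcal Y}\|\vartheta_y\Phi\|_{L^2}^2
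\le C\tau+C/T\,.
$$
We fix $T$ so that the last term is at most $\frac1{10}$. If $|x-y|<1$, for some
$y\in\mathcal Y$, then Lemma~\ref{le-magnetic} and \eqref{Taylor} show that
$|\V P_{\hat z}|\le C(1+\wt M_{\hat z}[W])$ on the unit ball around $y$. This
bounds all coefficients of $\V P_{\hat z}$, whence
$M_{\hat z}[W]\le C(1+\wt M_{\hat z}[W])$.

Finally, by \eqref{noise}, \eqref{exp-moment}, and Markov's inequality,
$M_{\hat z}[Y_1-W]+\wt M_{\hat z}[Y_2-W]\le C$ outside an event of
$\QQ$-probability $\frac1{10}$. As $|\V B[Y](z)|\le M_z[Y]$, the claim follows.
\end{proof}

\noindent
So either $\wt M_{\hat z}[Y_2]$ is large or $\V B[Y_1](\hat z)$ is of order one.
Both are rare under $\PP$. Lemma~\ref{le-sparse} splits a set $Z$ of such rare
points into a part that is sparse at large scales and a remainder $Z^*$. Suppose
$Z$ is a function of $(Y_1,Y_2)$, and let $Z^*$ be defined with the parameter
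$\ell$. Then Lemma~\ref{le-sparse}(a) and \eqref{sparse-sum} give
\begin{equation}\label{Z-bound}
\begin{split}
\QQ\big(\hat z\in Z\setminus Z^*,\;M_{\hat z}[W]\le R\big)
&=\EE\sum_{z\in Z\setminus Z^*}\overline w_R(z)\\
&\le C\ell^{-1/p}+Cn^{-1/p}\ln n\,,
\end{split}
\end{equation}
provided $R\ge2$ and $R^p\le\min\{\ell,n\}$. The size of $Z^*$ will be
controlled by the field energy. For this we use that, for functions $F$ and
$H\ge0$ of a standard Gaussian variable,
\begin{equation}\label{LSI}
\EE[F^2H]\le\EE[F^2]\,\ln\EE[e^H]+2\,\EE\|\nabla F\|^2.
\end{equation}
Indeed, for $\EE F^2=1$, Jensen's inequality gives
$\EE[F^2H]\le\ln\EE[e^H]+\EE[F^2\ln F^2]$, and the logarithmic Sobolev
inequality of Gross \cite{Gr} states that $\EE[F^2\ln F^2]\le2\EE\|\nabla F\|^2$.

\begin{lemma}\label{le-large}
There are a constant $u_0\in\mathbb N$ and a random set $X_1\subset\Gamma$ with
$\EE_\QQ|X_1|\le Cn$ and
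$$
\QQ\big(\mathcal A,\;\wt M_{\hat z}[Y_2]\ge u_0,\;\hat z\notin X_1\big)
\le\tfrac1{10}\,.
$$
\end{lemma}

\begin{proof}
For integers $u\ge u_0$, let $Z_u:=\{z\in\Gamma:u\le\wt M_z[Y_2]<u+1\}$. By
\eqref{exp-moment}, $\PP(X\subset Z_u)\le e^{(1-cu^2)|X|}$. If $u_0$ is large,
then Lemma~\ref{le-sparse}(b) applies to $Z_u$ with $\ell=2^u$ and
$\beta=u^{3/2}$. We put $X_1:=\bigcup_{u\ge u_0}Z_u^*$.

The $\QQ$-law of the white noise $(1+\Sigma_2)^{-1/2}Y_2$ has the density
$F^2:=\EE[\,\|\Psi\|_{L^2}^2\,|\,Y_2]$. By \eqref{regression} and
$(1+\Sigma_2)^{-1}\le\omega$,
$$
\EE\|\nabla F\|^2\le\EE\|(1+\Sigma_2)^{-1/2}\nabla_W\Psi\|^2\le n\,.
$$
Hence \eqref{LSI} gives $\EE_\QQ|Z_u^*|\le u^{-3/2}(\ln4+2n)$, and
$\EE_\QQ|X_1|\le Cn$ follows.

If $2^u>L$, then $Z_u^*=Z_u$. Otherwise $u\le2\log_2n$, and we apply
\eqref{Z-bound} with $R=C_1(u+2)$. This is allowed for large $u_0$ and $n$. The
probability in question is thus at most
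$C\sum_{u\ge u_0}2^{-u/p}+Cn^{-1/p}(\ln n)^2$, which is at most $\frac1{10}$,
for large $u_0$ and $n$.
\end{proof}

\noindent
The next lemma is the only place where the coupling has to be strong. The
variance bound in its proof is an instance of local nondeterminism, in the form
used by Pitt \cite{Pi}.

\begin{lemma}\label{le-flat}
There is a constant $K_0$ such that, for $K\ge K_0$, we find a random set
$X_2\subset\Gamma$ with $\EE_\QQ|X_2|\le Cn$ and
$$
\QQ\big(\mathcal A,\;\wt M_{\hat z}[Y_2]<u_0,\;\hat z\notin X_2\big)
\le\tfrac1{10}\,.
$$
\end{lemma}

\begin{proof}
Put $R:=C_1(1+u_0)$, and let $B$ be the third component of $\V B[Y_1]$. On the
event in question $M_{\hat z}[W]\le R$ and $|B(\hat z)|\le R$. The constants
$\ell_0\le\ell$ are powers of $2$ to be chosen below. We set $K_0:=\ell^{\,s}$,
and we denote by $\PP'$ the measure $\PP$ conditioned on the modes of $W$ with
$|k|<1/K_0$.

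Under $\PP'$, the field $B$ is Gaussian. Its covariance is stationary, with a
spectral density proportional to
$$
\sigma(k):=\frac{k_1^2+k_2^2}{|k|}\,
\big(G(k)^2\,\one_{\{|k|\ge1/K_0\}}+\jb k^{-2s}\big)\,.
$$
Let $1\le\rho\le\ell$, and consider $\Xi=B(z)-\sum_i\alpha_iB(z_i)$, where
$|z_i-z|\ge\rho$ and $\alpha_i\in\R$. Pick $\phi\in C_0^\infty$, supported in
the open unit ball, with $\partial_1\phi(0)=1$. The function
$(\partial_1\phi)((x-z)/\rho)$ equals $1$ at $z$ and $0$ at every $z_i$. Fourier
inversion and the Cauchy-Schwarz inequality therefore give
$$
1\le C\,\mathrm{Var}'(\Xi)\int\frac{\rho^8k_1^2\,|\hat\phi(\rho k)|^2}{\sigma(k)}\,dk
\le C\,\mathrm{Var}'(\Xi)\,\rho^8\big(\rho^{-4-2s}+K_0^{-4}\big)\,.
$$
In the second step we used \eqref{G-bounds} and $K\ge K_0$. As
$K_0^{-4}\le\rho^{-4-2s}$, the variance of $B(z)$ given all $B(z_i)$ is at least
$c\rho^{2s-4}$. So the conditional probability of $|B(z)|\le R$ is at most
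$C_2R\rho^{-5}$, where $C_2$ does not depend on $\ell$.

We choose $\ell_0\ge eC_2R/\delta_0$, with $\delta_0$ as in
Lemma~\ref{le-sparse}. For each of the $\ell_0^3$ cosets of $\ell_0\Z^3$, let
$Z$ be the set of its points $z\in\Gamma$ with $|B(z)|\le R$. Distinct points of
a coset have distance at least $\ell_0$. By successive conditioning, $Z$ thus
satisfies the assumption of Lemma~\ref{le-sparse}(b) under $\PP'$, with
$\beta=1$. We apply \eqref{LSI} under $\PP'$ with $F=\|\Psi\|_{L^2}$ and average
over the condition. Only modes with $\omega\ge1/K_0$ enter the gradient, so
$$\EE_\QQ|Z^*|\le\ln4+2K_0\,n\,.$$
Let $X_2$ be the union of the sets $Z^*$ over all cosets. If $\ell\ge R^p$, then
\eqref{Z-bound} bounds the probability in question by
$C\ell_0^3(\ell^{-1/p}+n^{-1/p}\ln n)$. It remains to fix a sufficiently large
constant $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
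Let $\gc\ge K_0^s$, and suppose $\Psi$ fulfills Hypothesis~\ref{hyp-Psi}. The
set $X:=X_1\cup X_2$ satisfies $\EE_\QQ|X|\le C_3n$, where $C_3\ge1$ depends
neither on $K$ nor on $\tau$. By Markov's inequality and
Proposition~\ref{prop-vol} with $V=10C_3n$,
$$\QQ(\hat z\in X)\le\tfrac2{10}+C\tau^{1/2}.$$
By Lemmas~\ref{le-small}--\ref{le-flat},
$\QQ(\hat z\notin X)\le\frac4{10}+C\tau$. We fix the constant $\tau>0$ so small
that these two bounds add up to less than $1$. Then no such $\Psi$ exists, for
any sufficiently large $n$.

Now put $n:=\tau^{2/3}(K\lambda)^{1/3}$, and suppose that the infimum of
$K\lambda D^2+\Hf$ is less than $n/2$. We apply \eqref{averaging} with a
function $u$ supported in $(0,L)^3$, and translate a suitable $\Psi_y$. This
yields a normalized $\Psi\in\mathscr D$, supported in $[0,L)^3$, with
$$
K\lambda\|D\Psi\|^2+\|\Hf^{1/2}\Psi\|^2\le\frac n2+\frac{CK\lambda}{L^2}
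\le\frac n2+\frac C{\tau^2n}\le n\,,
$$
for large $\lambda$. In particular, $\|D\Psi\|^2\le n/K\lambda=(\tau/n)^2$. So
$\Psi$ fulfills Hypothesis~\ref{hyp-Psi}, which is impossible. By
\eqref{scaling} we conclude that
\[
E_1\ge K\Lambda\,n/2=\tfrac12\,\tau^{2/3}\,\gc^{4/(3s)}\,\Lambda\,\lambda^{1/3}.
\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The many-electron case}\label{sec-many}

\noindent
Here we prove Theorem~\ref{thm-main}(a). We use \eqref{scaling} with $K=1$, so
that $G=G_{\ee,\gc}$ and
\begin{equation}\label{G-many}
c\,\gc\,|k|^2\jb k^{-s-2}\le G(k)\le C\,\gc\,\jb k^{-s}.
\end{equation}
Three-dimensional fields with many zero modes were found by Adam, Muratori, and
Nash \cite{AMN}. Erd\H os and Solovej \cite{ES} obtained such fields by lifting
the two-dimensional zero modes of Aharonov and Casher \cite{AC}. We use a simple
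axially symmetric version of this idea, which gives compactly supported
approximate zero modes.

\begin{lemma}\label{le-modes}
There are $\V a_0,\V a_1\in C_0^\infty(\R^3,\R^3)$ with the following property.
For every $N\in\mathbb N$, we find orthonormal smooth spinors
$\psi_0,\dots,\psi_{N-1}$, supported in $\{|x|\le5\}$, such that
$$\|\vs\cdot(\hp+\V a_0+N\V a_1)\psi_l\|^2\le C\,(2/e)^N.$$
\end{lemma}

\begin{proof}
Let $(\rho,\phi,x_3)$ be cylindrical coordinates, and put $z:=\rho-3-ix_3$. We
choose $\V a_0$ and $\V a_1$ such that, on the solid torus $\{|z|\le2\}$,
$$
\V a_0=-\frac1{2\rho}\,\V e_\phi\,,\qquad
\V a_1=-2x_3\,\V e_\rho+2(\rho-3)\,\V e_3\,.
$$
Let $\V a:=\V a_0+N\V a_1$ and $U:=\mathrm{diag}(1,e^{i\phi})$. Then
$\vs\cdot\V e_\rho=U\sigma_1U^*$ and $\vs\cdot\V e_\phi=U\sigma_2U^*$. On
spinors independent of $\phi$, the operator
$\rho^{1/2}U^*\,\vs\cdot(\hp+\V a)\,U\rho^{-1/2}$ therefore acts as
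$$
\sigma_1(-i\partial_\rho+a_\rho)+\sigma_2\Big(\frac1{2\rho}+a_\phi\Big)
+\sigma_3(-i\partial_3+a_3)\,.
$$
The middle term vanishes on the torus. The constant spinor
$v:=2^{-1/2}(1,i)$ satisfies $\sigma_3v=-i\sigma_1v$. Moreover,
$\partial_\rho-i\partial_3=2\partial_{\bar z}$ and $a_\rho-ia_3=-2iNz$. Hence,
for scalar functions $F$ of $z$ supported in $\{|z|\le2\}$,
$$
\vs\cdot(\hp+\V a)\big(\rho^{-1/2}F\,Uv\big)
=-2i\rho^{-1/2}\big((\partial_{\bar z}+Nz)F\big)\,U\sigma_1v\,.
$$
Pick a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=1$ on $(-\infty,1]$ and
$\vartheta=0$ on $[2,\infty)$. Let $\psi_l$ be the normalized spinor belonging
to $F=\vartheta(|z|)\,z^le^{-N|z|^2}$. The factor $\rho^{-1/2}$ turns the volume
element into the flat measure in the $z$-plane, so the $\psi_l$ are orthogonal.
The functions $z^le^{-N|z|^2}$ are annihilated by $\partial_{\bar z}+Nz$, so
only the derivative of $\vartheta$ contributes. Under the probability density
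proportional to $|z|^{2l}e^{-2N|z|^2}$, the mean of $e^{N|z|^2}$ is
$2^{l+1}\le2^N$. The set $\{|z|\ge1\}$ thus has probability at most $(2/e)^N$,
and the claim follows.
\end{proof}

\noindent
Next, we suppress the field fluctuations on the support of these spinors by a
squeezed state, as is done for bosons in \cite{LL00}.

\begin{lemma}\label{le-squeeze}
For every $\beta>0$, there is a normalized $\Xi\in\mathscr F$ with
$$
\|\Hf^{1/2}\Xi\|^2\le C\beta\,,\qquad
\sup_{|x|\le5}\|\V A(x)\,\Xi\|^2\le C\gc^2/\beta\,.
$$
\end{lemma}

\begin{proof}
Put $\alpha_j:=\gc^{-1}\sup_{|x|\le5}\nu_j|\omega^{-1}\V u_j(x)|$. By
\eqref{packet}, \eqref{G-many}, and $s>7$,
$$
\sum_j\alpha_j^{1/2}\le C\sum_\kappa\kappa^{1/2}\jb\kappa^{3-s/2}\le C\,,\qquad
\sum_j\kappa_j\alpha_j\le C\,.
$$
Let $\Xi$ be the normalized multiple of
$\exp(-\frac\beta4\sum_j\alpha_jq_j^2)$. Then $\Xi^2\,\PP$ is a centered
Gaussian measure with covariance $(1+T)^{-1}$, where
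$T:=\beta\sum_j\alpha_j|f_j\rangle\langle f_j|$ is of trace class. Since
$\nabla_W\Xi=-\frac12(TW)\,\Xi$ and $T(1+T)^{-1}T\le T$,
$$
\|\Hf^{1/2}\Xi\|^2\le\tfrac14\Tr[\omega^{1/2}T\omega^{1/2}]
\le\tfrac\beta2\sum_j\kappa_j\alpha_j\,.
$$
Furthermore, $\|q_j\Xi\|^2=\sps{f_j}{(1+T)^{-1}f_j}\le(1+\beta\alpha_j)^{-1}$.
By \eqref{expansion} this implies
$\|\V A(x)\Xi\|\le\gc\,\beta^{-1/2}\sum_j\alpha_j^{1/2}$, for $|x|\le5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Write $\V a=\V a_0+N\V a_1=P_\perp\V a+\nabla\phi$, and set
$f:=(2\omega)^{1/2}G^{-1}P_\perp\V a$. By \eqref{G-many},
$$
\|\omega^{1/2}f\|\le C\gc^{-1}\big\||k|^{-1}\jb k^{s+2}\hat{\V a}\big\|_{L^2}
\le CN/\gc\,.
$$
Let $\mathcal W$ be the Weyl operator with $\mathcal W^*W\mathcal W=W+f$. Then
$\mathcal W^*\V A\mathcal W=\V A+P_\perp\V a$ and
$\|\Hf^{1/2}\mathcal W\,\Xi\|\le\|\Hf^{1/2}\Xi\|+\frac12\|\omega^{1/2}f\|$. Our
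trial vector is the product of $\mathcal W\,\Xi$ with the Slater determinant of
the spinors $e^{i\phi}\psi_l$. Since
$(\hp+P_\perp\V a)\,e^{i\phi}=e^{i\phi}(\hp+\V a)$, Lemmas~\ref{le-modes}
and~\ref{le-squeeze} bound the expectation of $\lambda\sum_iD_i^2+\Hf$ in this
vector by
$$
C\Big(\lambda N\,(2/e)^N+\frac{\lambda N\gc^2}\beta+\beta+\frac{N^2}{\gc^2}\Big).
$$
We take $N=\lceil\gc^2\lambda^{1/3}\rceil$ and $\beta=N\lambda^{1/3}$. For large
$\lambda$, the total is then at most $CN\lambda^{1/3}$. In view of
\eqref{scaling} this proves the bound on $E_N$.

It remains to place the protons. Let $\varrho:=\sum_l|\psi_l|^2$ and
$I:=\frac12\iint\varrho(x)\varrho(y)|x-y|^{-1}dx\,dy$. The exchange energy of a
Slater determinant is non-positive, so the expectation of
$\sum_{i<j}|x_i-x_j|^{-1}$ is at most $I$. If the $R_j$ are chosen independently
with density $\varrho/N$, then the other two terms in the bracket defining
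$V_{\V R}$ have the means $-2I$ and $(1-1/N)I$. Hence the expectation of
$V_{\V R}$ is non-positive for some $\V R$, and the same bound holds for
$E_N^{\rm C}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Polynomial magnetic fields and sparse random sets}

\subsection{Almost polynomial magnetic fields}

The following fact is of a well-known type. We include the short proof.

\begin{lemma}\label{le-magnetic}
Let $\mathcal B$ be a ball of radius $1$, let
$\V a\in C^1(\overline{\mathcal B},\R^3)$, and let $\V P$ be a polynomial of
degree at most $r$ with $|\curl\V a-\V P|\le M$ on $\mathcal B$. Suppose
$\|(\hp+\V a)\psi\|^2\le T$, for some normalized
$\psi\in H_0^1(\mathcal B,\C^2)$. Then
$\sup_{\mathcal B}|\V P|\le C(r,T)\,(1+M)$.
\end{lemma}

\begin{proof}
Let $B$ and $P$ be corresponding components of $\curl\V a$ and $\V P$, and
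assume $\mu:=\sup_{\mathcal B}|P|>0$. By the diamagnetic and Sobolev
inequalities, $\|\psi\|_{L^6}^2\le CT$. The polynomials $P/\mu$ range over a
compact set not containing $0$. Hence the measure of $\{|P|\le2\delta\mu\}$ in
$\mathcal B$ tends to zero uniformly, as $\delta\downarrow0$. By H\"older's
inequality we thus find $\delta=\delta(r,T)>0$ and a sign such that
$\int_{\{\pm P\ge2\delta\mu\}}|\psi|^2\ge\frac14$. The function
$\vartheta:=\min\{1,(\pm P/\delta\mu-1)_+\}$ satisfies
$|\nabla\vartheta|\le C(r)/\delta$. The standard inequality
$\pm B\le(\hp+\V a)^2$ now gives
\[
\frac{\delta\mu}4-M\le\pm\int B\,\vartheta^2|\psi|^2
\le\|(\hp+\V a)\vartheta\psi\|^2\le2T+\frac{C(r)}{\delta^2}\,.\qedhere
\]
\end{proof}

\subsection{Sparse random sets}

Let $L$ and $\ell$ be powers of $2$, and let $\Gamma=\{0,\dots,L-1\}^3$. We call
a dyadic subcube of $\Gamma$ \emph{large}, iff its side is at least $\ell$. For
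$X\subset\Gamma$, let $t(X)$ be the number of large cubes that meet $X$.
Measuring the entropy of a set by such a count goes back to Fr\"ohlich and
Spencer \cite{FS}. For $Z\subset\Gamma$, let $Z^*$ be a maximizer of
$|X|-6t(X)$ among all $X\subset Z$, selected by some fixed rule. If $\ell>L$,
then $t\equiv0$ and $Z^*=Z$.

\begin{lemma}\label{le-sparse}
(a) For every $w:\Gamma\to[0,\infty)$,
$$\sum_{z\in Z\setminus Z^*}w(z)\le6\sum_{Q\;\mathrm{large}}\max_{z\in Q}w(z)\,.$$
(b) There is a universal $\delta_0>0$ with the following property. Let
$\beta>0$, and let $Z$ be a random set such that, for all distinct
$z_1,\dots,z_k\in\Gamma$,
$$
\PP(z_1,\dots,z_k\in Z)\le\prod_{i=1}^k\delta_0\,e^{-\beta}\rho_i^{-4},\qquad
\rho_i:=\min\{\ell,|z_i-z_1|,\dots,|z_i-z_{i-1}|\}\,.
$$
Then $\EE\,e^{\beta|Z^*|}\le4$.
\end{lemma}

\begin{proof}
(a): Let $X\subset Z\setminus Z^*$. We compare $Z^*$ with $Z^*\cup X$ and use
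$t(Z^*\cup X)\le t(Z^*)+t(X)$. This gives $|X|\le6t(X)$. We apply this to
$X=\{z\in Z\setminus Z^*:w(z)>u\}$ and integrate over $u>0$.

\smallskip\noindent
(b): Comparison with the empty set shows $|Z^*|\ge6t(Z^*)$. Hence
$$
e^{\beta|Z^*|}\le\sum_{X\subset Z}e^{(\beta+1)|X|-6t(X)}.
$$
With $\delta:=e\delta_0$ and each $X$ listed in lexicographic order we obtain
\begin{equation}\label{forest}
\EE\,e^{\beta|Z^*|}\le\sum_{X\subset\Gamma}e^{-6t(X)}\prod_i\delta\rho_i^{-4}.
\end{equation}
Call $z_i$ a root, if $\rho_i=\ell$, and join every other point to a nearest
earlier one. This turns $X$ into a rooted forest, with weight $\delta\ell^{-4}$
for each root and weight $\delta|z-z'|^{-4}$ for each edge $\{z,z'\}$. Let $T_k$
be the sum of the products of the edge weights over all trees in $\Z^3$ with a
given root and depth at most $k$. Then $T_0=1$ and
$$
T_{k+1}\le\prod_{z\ne0}\big(1+\delta|z|^{-4}T_k\big)
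\le\exp\Big(\delta\,T_k\sum_{z\ne0}|z|^{-4}\Big).
$$
So $T_k\le2$, for all $k$, if $\delta_0$ is small.

The large cubes meeting $X$ form a subtree of the dyadic tree that contains the
top cube, unless it is empty. There are at most $2^{8t}$ such subtrees with $t$
vertices. Each of them confines $X$ to a set of at most $(t+1)\ell^3$ points;
this includes the case $\ell>L$. Summing over the roots in that set and over the
trees attached to them gives at most
$(1+2\delta\ell^{-4})^{(t+1)\ell^3}\le e^{2\delta(t+1)}$. Thus \eqref{forest} is
bounded by $\sum_{t\ge0}(2^8e^{-6})^t\,e^{2\delta(t+1)}$. Since
$2^8e^{-6}<2/3$, this is at most $4$, for small $\delta_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
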